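\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\vect}{\mathrm{vec}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MK}{\mathrm{MK}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Sharp Constant Gap for Detecting\\ Mixed Unitary Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every $\eps>0$, it is NP-hard to distinguish a mixed unitary channel from a unital channel at diamond distance at least $1-\eps$ from all mixed unitary channels. The constant is optimal, because no unital channel is at distance greater than $1$. Hardness was previously known, by a theorem of Lee and Watrous, for an inverse polynomial gap and under Turing reductions; ours is a mapping reduction. As an application, we show that two quantities are NP-hard to approximate within any constant factor: the largest weight with which a channel can be mixed with depolarizing noise to give a mixed unitary channel, and the best success probability for simulating it with a bounded ancilla. We also find the exact hardness threshold for Schur product channels, for every bound on the Kraus rank of the channels being mixed. In the mixed unitary case it is $2-\pi/2$.
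\end{abstract}

\section{Introduction}

A quantum channel is mixed unitary when it can be carried out by applying a unitary chosen at random. Every such channel is unital, but the converse fails from dimension three onward \cite{LS}. One would therefore like to recognize the mixed unitary channels and to estimate how far a given channel is from them, and a number of tests and bounds have been developed for this purpose \cite{AS,BBS,YDX}. The main negative result is a theorem of Lee and Watrous \cite{LW}: recognition is NP-hard, under Turing reductions, when the required precision is an inverse polynomial in the dimension. This precision is exponentially fine in the number of qubits. Their theorem leaves open whether the problem is hard at any fixed precision, and it is consistent with a polynomial time approximation scheme for the distance.

In this paper we settle the fixed precision problem and determine the exact threshold. It is NP-hard to tell a mixed unitary channel from a unital channel at diamond distance $1-\eps$ from all of them, while a noncommutative Khintchine inequality of Haagerup and Musat \cite{HM} implies that the distance never exceeds $1$. The proof averages unitary conjugations over randomly masked solutions of a constraint system, in such a way that the average can be written down without knowing a solution. As an application, we rule out constant factor approximations for the optimal weight in Watrous' mixing theorem \cite{W09} for a given channel, and for the optimal success probability in the simulation problem posed by Kotowski and Kotowski \cite{KK}. We then turn to Schur product channels, where the threshold is different and can be found for mixtures of channels of any fixed Kraus rank.

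Section~2 fixes notation, reviews the earlier work we rely on, and states the main theorem. Its proof occupies Section~3. The application is given in Section~4, and Schur product channels are treated in Section~5.

\section{Background}

We first collect the notions needed from quantum information and complexity theory, and then state the problem precisely.

\subsection*{Preliminaries}

We write $M_d$ for the complex $d\times d$ matrices, $E_{xy}$ for the matrix units, and $\tau=\tr/d$ for the normalized trace. For a matrix, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Frobenius norms, and $|X|=(X^*X)^{1/2}$. For a vector, $\|\cdot\|_p$ is the usual $\ell_p$ norm. Let $\U$ be the group of fourth roots of unity. Averages over $z\in\U^n$ are uniform.

A completely positive map on $M_d$ has the form $\Phi(X)=\sum_iK_iXK_i^*$, with Kraus operators $K_i$. It is a \emph{channel} if $\sum_iK_i^*K_i=I$, and it is \emph{unital} if $\sum_iK_iK_i^*=I$. With $\vect(E_{xy})=e_x\otimes e_y$, its Choi matrix is
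\[
J(\Phi)=\sum_{x,y}\Phi(E_{xy})\otimes E_{xy}=\sum_i\vect(K_i)\vect(K_i)^*.
\]
In computational problems a channel is given by its Choi matrix, whose entries have rational real and imaginary parts. The diamond norm $\|\cdot\|_\diamond$ is the completely bounded trace norm \cite{Wbook}. Any two channels satisfy
\begin{equation}\label{choi}
d^{-1}\|J(\Phi)-J(\Psi)\|_1\le\|\Phi-\Psi\|_\diamond\le2 .
\end{equation}
We write $d_\diamond$ for the diamond distance from a channel to a set.

\begin{definition}
Let $\MK_k(d)$ be the convex hull of the channels on $M_d$ having at most $k$ Kraus operators. The elements of $\MU(d)=\MK_1(d)$ are the \emph{mixed unitary channels}.
\end{definition}

These sets are compact. They contain the completely depolarizing channel $\delta_d(X)=\tau(X)I$, and Watrous showed that they contain all unital channels close to it.

\begin{theorem}[Watrous \cite{W09}]\label{watrous}
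If $d\ge2$, $\Phi$ is a unital channel on $M_d$, and $0\le p\le1/(d^2-1)$, then $p\Phi+(1-p)\delta_d\in\MU(d)$.
\end{theorem}

We use two results from complexity theory. The first is a form of the PCP theorem. Graphs have no loops.

\begin{theorem}[\cite{ALMSS,Petrank}]\label{pcp}
There is $\eta>0$ for which it is NP-hard, under polynomial time mapping reductions, to distinguish $3$-colourable graphs from graphs in which every $3$-colouring leaves at least an $\eta$ fraction of the edges monochromatic.
\end{theorem}

We fix this $\eta$ and call graphs of the second kind \emph{far from colourable}.

In a \emph{projection game}, a pair of questions $(v,w)$ is drawn from a known distribution. One player sees $v$ and answers with a label $i$, the other sees $w$ and answers with a label $j$, and they win if $\pi_{vw}(i)=j$ for a specified map $\pi_{vw}$. The \emph{value} is the largest winning probability. Randomized strategies do not increase it.

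\begin{theorem}[Raz \cite{Raz}]\label{raz}
For every $\eta'>0$ and integer $A$ there is $c>0$ with the following property. If a game has value at most $1-\eta'$ and at most $A$ answers to each question, then the probability of winning all of $t$ independent copies played in parallel is at most $2^{-ct}$.
\end{theorem}

\subsection*{Formulation of the Problem}

The starting point is the following result, in which the boundary is taken within the unital, trace preserving, Hermitian preserving maps.

\begin{theorem}[Lee and Watrous \cite{LW}]\label{lw}
Given $J(\Phi)$ and an integer $m$ in unary, it is NP-hard under polynomial time Turing reductions to decide whether $\Phi$ is mixed unitary, under the promise that $J(\Phi)$ is not within Frobenius distance $1/m$ of the boundary of $J(\MU(d))$.
\end{theorem}

A constant gap can only be asked for on the outside of $\MU(d)$. Indeed, if $\MU(d)$ contains a diamond norm ball, then composing with a Haar random unitary and averaging gives a ball of the same radius about $\delta_d$. That radius is at most $2/(d^2-1)$, since $\delta_d+s(\delta_d-\mathrm{id})$ is not completely positive for $s>1/(d^2-1)$.

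Theorem~\ref{lw} is proved by solving an optimization problem with a membership oracle, and that reduction needs inverse polynomial accuracy. Optimization over $\MU(d)$ is known to be hard even at constant accuracy, by the work of Bri\"et, Regev and Saket \cite{BRS} on the noncommutative Grothendieck problem. But their result supplies a hard linear functional, whereas we must exhibit a hard channel. The next example shows the difficulty.

\begin{example}
Let $\chi$ be a uniformly random proper $3$-colouring of a $3$-colourable graph, and let $U_\chi$ be the diagonal unitary with entries $\exp(2\pi\sqrt{-1}\,\chi(u)/3)$. The channel $X\mapsto\E\,U_\chi XU_\chi^*$ is mixed unitary. If the colouring is unique up to renaming the colours, this channel multiplies the $(u,u')$ entry by $1$ when $u$ and $u'$ have the same colour, and by $-1/2$ otherwise. A reduction able to write the channel down, even roughly, has already coloured the graph.
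\end{example}

We overcome this obstacle and obtain the following theorem.

\begin{theorem}\label{main}
For every $\eps\in(0,1)$ it is NP-hard, under polynomial time mapping reductions, to distinguish the following two cases for a unital channel $\Phi$ on $M_d$:
\[
\Phi\in\MU(d),\qquad\text{or}\qquad d_\diamond(\Phi,\MU(d))\ge1-\eps.
\]
The constant is optimal: every unital channel satisfies $d_\diamond(\Phi,\MU(d))\le1$.
\end{theorem}

The proof draws on three lines of earlier work.
\begin{itemize}
\item We hide the colouring by a variant of the randomization used in the two-prover zero-knowledge proofs of Dwork, Feige, Kilian, Naor and Safra \cite{DFKNS}, which goes back to Kilian \cite{Kilian}. Locally simulatable proofs were used to obtain a mapping reduction to a membership problem, the consistency of local density matrices, by Broadbent and Grilo \cite{BG}.
\item The soundness analysis follows Bri\"et, Regev and Saket \cite{BRS}, who build on \cite{GRSW} and on Khot's smooth games \cite{Khot}. Lemmas~\ref{flat} and~\ref{clifford} are versions of their arguments.
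\item The upper bound is a short consequence of the inequality of Haagerup and Musat \cite{HM}.
\end{itemize}
The new step is the construction of an explicit unital channel from an arbitrary graph. Its Kraus operators lie in a subspace to which the analysis of \cite{BRS} applies, and it is exactly mixed unitary whenever the graph is $3$-colourable. We prove the borrowed lemmas in the forms we need.

\section{Proof of Main Result}

We build a constraint system from a graph, a positive semidefinite matrix from the constraint system, and a channel from the matrix.

Let $G$ be a graph, with its edges oriented arbitrarily. All variables below take values in the field $\F_3$. Each vertex $u$ has variables $x_{u,1},x_{u,2},x_{u,3}$, and an assignment \emph{encodes} the colouring $\chi(u)=x_{u,1}+x_{u,2}+x_{u,3}$. Each edge $(u,u')$ has its own variables $s_j$, $r_{j,l}$, $y_{0,l}$ and $y_{j,l}$, for $j,l\in\{1,2,3\}$, and the following $18$ constraints:
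\begin{align*}
(\mathrm A_l)&\qquad y_{0,l}=x_{u,l}-x_{u',l},\\
(\mathrm B_{j,l})&\qquad y_{j,l}=s_j\,y_{j-1,l}+r_{j,l},\\
(\mathrm C_j)&\qquad r_{j,1}+r_{j,2}+r_{j,3}=0\ \text{ and }\ s_j\ne0,\\
(\mathrm D_l)&\qquad y_{3,l}=1\text{ if }l=1,\qquad y_{3,l}=0\text{ if }l\neq1 .
\end{align*}
We call $j$ the \emph{row} and $l$ the \emph{column} of a constraint, when it has one. If all $18$ constraints hold, then summing over $l$ gives
\begin{equation}\label{sums}
\sum_ly_{j,l}=s_1\cdots s_j\,\bigl(\chi(u)-\chi(u')\bigr)\quad(0\le j\le3),
\qquad s_1s_2s_3\bigl(\chi(u)-\chi(u')\bigr)=1.
\end{equation}
In particular, the edge is properly coloured.

For a proper colouring $\chi$, let $\mu_\chi$ be the uniform distribution on the satisfying assignments that encode $\chi$. Once the vertex variables are chosen, every edge has exactly $4\cdot9\cdot9$ completions: choose the $s_j$, the $y_{1,l}$ and the $y_{2,l}$ subject to \eqref{sums}, and the rest is determined. This has two consequences. The restriction of $\mu_\chi$ to a subgraph is the corresponding distribution for that subgraph, and vertex-disjoint subgraphs carry independent variables.

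\begin{lemma}\label{hide}
Under $\mu_\chi$, the joint distribution of the variables occurring in any two constraints does not depend on the proper colouring $\chi$.
\end{lemma}

\begin{proof}
Choose a row $j^*$ and a column $l^*$ used by neither constraint. At every vertex and edge, call the variables
\[
x_{u,l^*},\qquad y_{j,l^*}\ \ (0\le j\le 3),\qquad s_{j^*},\qquad r_{j^*,l}\ \ (1\le l\le3)
\]
hidden, and call the others visible. Constraints outside row $j^*$ and column $l^*$ involve only visible variables. Let $\Omega$ be the set of assignments to the visible variables that satisfy all of these constraints. This set does not depend on $\chi$.

We claim that each element of $\Omega$ has exactly one satisfying extension that encodes $\chi$. The colour $\chi(u)$ forces $x_{u,l^*}$. Since the visible $s_j$ are nonzero, the second equation in \eqref{sums} forces a nonzero value of $s_{j^*}$. The first then forces each $y_{j,l^*}$, and $(\mathrm B_{j^*,l})$ forces $r_{j^*,l}$.

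It remains to check that these values satisfy the other constraints. By \eqref{sums} we have $\sum_lr_{j^*,l}=0$, so $(\mathrm C_{j^*})$ holds. In each of the families $(\mathrm A_l)_l$, $(\mathrm D_l)_l$ and $(\mathrm B_{j,l})_l$ with $j\ne j^*$, the two equations with $l\ne l^*$ hold by assumption, and the sum of all three holds by \eqref{sums} and $(\mathrm C_j)$. Hence the third holds too. This proves the claim, and so the visible variables are uniform on $\Omega$ for every $\chi$.
\end{proof}

Let $\mathcal C$ be the set of all constraints. For $\alpha\in\mathcal C$, let $L_\alpha$ be the set of satisfying assignments to its variables. There are at most four variables, so $|L_\alpha|\le81$. Given $\alpha,\alpha'\in\mathcal C$, the one or two edges to which they belong form a $3$-colourable subgraph. Take any proper colouring $\chi$ of that subgraph, and let $P_{\alpha\alpha'}(i,i')$ be the probability under $\mu_\chi$ that $\alpha$ receives $i$ and $\alpha'$ receives $i'$. This is well defined by Lemma~\ref{hide}, and it is computed by an enumeration of constant size. We regard $P$ as a block matrix acting on $\bigoplus_\alpha\C^{L_\alpha}$.

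A map $\pi:L\to L'$ of finite sets acts on vectors by $(\pi a)(j)=\sum_{\pi(i)=j}a(i)$. Let $\mathcal H_0$ be the space of vectors $(a_\alpha)$ with the following property: for each variable, the image of $a_\alpha$ under restriction to that variable is the same for all constraints $\alpha$ containing it.

\begin{lemma}\label{psd}
For every graph $G$, the matrix $P$ is positive semidefinite, its range lies in $\mathcal H_0$, and each block $P_{\alpha\alpha}$ is diagonal with trace one. If $G$ is $3$-colourable, then $P=\E\,\xi\xi^*$ for a random vector $\xi$ whose components $\xi_\alpha$ are all standard basis vectors.
\end{lemma}

\begin{proof}
The statement about $P_{\alpha\alpha}$ is immediate. Let $m_\alpha$ be its diagonal, and put $m=(m_\alpha)$. If $\chi$ is a proper colouring of $G$, draw an assignment from $\mu_\chi$ and let $\xi_\alpha$ be the basis vector of its restriction to $\alpha$. Then $P=\E\,\xi\xi^*$ by Lemma~\ref{hide} and the restriction property of $\mu_\chi$.

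For general $G$ we pass to the bipartite double cover. It has vertices $(u,0),(u,1)$, and edges $((u,b),(u',1-b))$, $b=0,1$, over each edge $(u,u')$. Each variable and each constraint of $G$ has two lifts. The cover has a proper colouring $\chi$. Draw an assignment from $\mu_\chi$, and let $\zeta_\alpha$ be the sum of the two basis vectors given by the lifts of $\alpha$. Restricting $\zeta_\alpha$ to a variable gives the sum of the basis vectors of the two lifts of that variable, so $\zeta\in\mathcal H_0$. Also $\E\zeta=2m$, and hence $m\in\mathcal H_0$.

We now compute the covariance of $\zeta$. If the edges of $\alpha$ and $\alpha'$ are vertex-disjoint, then so are their lifts. In this case $\zeta_\alpha$ and $\zeta_{\alpha'}$ are independent, and $P_{\alpha\alpha'}=m_\alpha m_{\alpha'}^*$. Otherwise, two of the four pairs of lifted edges are isomorphic copies of the original pair, and the other two pairs are vertex-disjoint. In both cases the covariance of $\zeta_\alpha$ and $\zeta_{\alpha'}$ is $2(P_{\alpha\alpha'}-m_\alpha m_{\alpha'}^*)$. Therefore
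\[
P=mm^*+\tfrac12\,\E\,(\zeta-2m)(\zeta-2m)^*,
\]
which is positive semidefinite with range in $\mathcal H_0$.
\end{proof}

Next we amplify the gap. List four variables for each constraint, with repetitions if it has fewer. For positive integers $t$ and $h$, define a projection game as follows. The first question $v$ is uniform in $V=\mathcal C^{th}$, viewed as $t$ blocks of $h$ constraints. Its label set is $L_v=\prod_nL_{v_n}$. In each block, independently, choose one position uniformly and replace the constraint there by one of its four variables, also chosen uniformly. The resulting tuple is the second question $w$. Its labels give a value to each chosen variable and a satisfying assignment to each remaining constraint, and $\pi_{vw}$ is restriction. Put
\[
R=81^{th},\qquad B=27^t .
\]
Then $|L_v|\le R$, and every fibre of $\pi_{vw}$ has at most $B$ elements. Two distinct labels of $v$ differ in some position, and can be identified only if that position is chosen. Hence
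\begin{equation}\label{smooth}
\Pr\bigl[\pi_{vw}(i)=\pi_{vw}(i')\bigm|v\bigr]\le1/h\qquad(i\ne i').
\end{equation}

\begin{lemma}\label{value}
There is an absolute constant $c_0>0$ such that, if $G$ is far from colourable, the value of this game satisfies $\val\le2^{-c_0t}$ for all $t$ and $h$.
\end{lemma}

\begin{proof}
Let $t=h=1$. A deterministic strategy of the second player is an assignment, and it encodes a colouring. By \eqref{sums} it violates a constraint at each monochromatic edge, so it violates at least an $\eta/18$ fraction of the constraints. On a violated constraint the first player's answer disagrees with it on some variable. Thus the value is at most $1-\eta/72$.

For general $t$ and $h$, condition on the chosen positions and on the constraints in all other positions. What remains is the $t$-fold parallel repetition of the game just considered, and Theorem~\ref{raz} applies.
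\end{proof}

Let $\mathcal H$ be the space of vectors $a=(a_v)\in\bigoplus_{v}\C^{L_v}$ for which $\pi_{vw}a_v$ depends only on $w$, as $(v,w)$ ranges over the possible question pairs. We denote this common vector by $b_w$. A tensor product of $th$ vectors from $\mathcal H_0$ belongs to $\mathcal H$, because $\pi_{vw}$ acts on each position separately. By Lemma~\ref{psd}, the matrix
\[
M=P^{\otimes th}
\]
is therefore positive semidefinite with range in $\mathcal H$, and its blocks $M_{vv}$ are diagonal with trace one. If $G$ is $3$-colourable, taking independent copies of $\xi$ shows that $M$ is an average of matrices $aa^*$ in which every $a_v$ is a standard basis vector. In the opposite case, $\mathcal H$ contains nothing resembling such a vector.

\begin{lemma}\label{flat}
For every $\theta\in(0,1)$ there are $t$ and $h$ such that, if $G$ is far from colourable, then
\[
\E_v\|a_v\|_\infty\le\theta\,\bigl(\E_v\|a_v\|_2^2\bigr)^{1/2}\qquad\text{for all }a\in\mathcal H .
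\]
\end{lemma}

\begin{proof}
Put $\beta=\theta/3$. Choose $t$ with $2^{-c_0t}<\beta^6/32$, and then $h\ge(16B^2/\beta^4)^2$. Suppose that $a\in\mathcal H$ has $\E_v\|a_v\|_2^2=1$ and $\E_v\|a_v\|_\infty>3\beta$.

Call $v$ good if $\|a_v\|_\infty\ge\beta$ and $\|a_v\|_2\le1/\beta$. The questions failing the first condition contribute at most $\beta$ to $\E_v\|a_v\|_\infty$. So do those failing the second, since for them $\|a_v\|_\infty\le\beta\|a_v\|_2^2$. A good question has $\|a_v\|_\infty\le1/\beta$, so at least a $\beta^2$ fraction of the questions are good.

Let the first player answer a label $i_v$ maximizing $|a_v(i)|$. Let the second answer a uniformly random element of the list $\{j:|b_w(j)|\ge\beta/2\}$, or arbitrarily if the list is empty.

Fix a good $v$. The set $A_v=\{i:|a_v(i)|\ge\beta/(4B)\}$ contains $i_v$ and has at most $16B^2/\beta^4$ elements. By \eqref{smooth}, the map $\pi_{vw}$ is injective on $A_v$ with probability at least $1/2$. Assume that it is. Each fibre then contains at most one element of $A_v$, and its other elements contribute at most $\beta/4$ in modulus to $b_w$. It follows that $\pi_{vw}(i_v)$ is on the list. It also follows that every listed label has a preimage $i$ with $|a_v(i)|\ge\beta/4$, so the list has at most $16/\beta^4$ elements.

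The players thus win with probability at least $\beta^2\cdot\frac12\cdot\beta^4/16=\beta^6/32$, contradicting Lemma~\ref{value}.
\end{proof}

We can now define the channel. Identify each $L_v$ with a subset of $\{1,\dots,R\}$, and let $T_1,\dots,T_R\in M_D$ be unitaries with $\tau(T_i^*T_j)=0$ for $i\ne j$. Put $d=D|V|$ and
\[
T(a)=\bigoplus_{v\in V}\ \sum_{i\in L_v}a_v(i)T_i\in M_d,
\qquad\text{so that}\qquad\tau\bigl(T(a)^*T(a)\bigr)=\E_v\|a_v\|_2^2 .
\]
Define
\begin{equation}\label{channel}
\Phi_G(X)=\sum_{v,i,v',i'}M_{vv'}(i,i')\,(E_{vv}\otimes T_i)\,X\,(E_{v'v'}\otimes T_{i'})^* .
\end{equation}

\begin{lemma}\label{complete}
The map $\Phi_G$ is a unital channel with Kraus operators in $T(\mathcal H)$. If $G$ is $3$-colourable, then $\Phi_G$ is mixed unitary.
\end{lemma}

\begin{proof}
Write $M=\sum_na^n(a^n)^*$. The vectors $a^n$ lie in the range of $M$, hence in $\mathcal H$, and the matrices $K_n=T(a^n)$ are Kraus operators for $\Phi_G$. Since $M_{vv}$ is diagonal with trace one,
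\[
\sum_nK_nK_n^*=\bigoplus_v\sum_iM_{vv}(i,i)\,T_iT_i^*=I,
\]
and in the same way $\sum_nK_n^*K_n=I$. If $G$ is $3$-colourable, then $\Phi_G$ is an average of conjugations by matrices $T(a)$ in which every $a_v$ is a standard basis vector. These matrices are unitary.
\end{proof}

The distance from $\MK_k(d)$ can be bounded below in terms of the Kraus space alone. For $k=1$, a bound of this kind is due to Yu, Duan and Xu \cite{YDX}.

\begin{lemma}\label{distance}
Let $\Phi$ be a channel with Kraus operators in a subspace $\mathcal S\subseteq M_d$. Suppose that all $X_1,\dots,X_k\in\mathcal S$ satisfy
\[
\tau\Bigl(\bigl(\textstyle\sum_jX_j^*X_j\bigr)^{1/2}\Bigr)\le\kappa\,\Bigl(\textstyle\sum_j\tau(X_j^*X_j)\Bigr)^{1/2}.
\]
Then $\|\Phi-\Psi\|_\diamond\ge d^{-1}\|J(\Phi)-J(\Psi)\|_1\ge2(1-\kappa^2)$ for every $\Psi\in\MK_k(d)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\vect(\mathcal S)$. Suppose first that $\Psi$ has Kraus operators $K_1,\dots,K_k$, and let $X_j$ be the orthogonal projection of $K_j$ onto $\mathcal S$. Stack the $K_j$ and the $X_j$ into block columns $K$ and $X$. Since $K$ is an isometry,
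\[
\lambda:=d^{-1}\tr\bigl(\Pi J(\Psi)\bigr)=\tau(X^*X)=\tau(K^*X)\le\tau(|X|)\le\kappa\sqrt\lambda .
\]
Thus $\lambda\le\kappa^2$, and by linearity this holds for every $\Psi\in\MK_k(d)$. On the other hand $d^{-1}\tr(\Pi J(\Phi))=1$. Pairing the difference of the Choi matrices with $2\Pi-I$, and using \eqref{choi}, gives the result.
\end{proof}

For Theorem~\ref{main} we take the unitaries used in \cite{BRS}. Let $W_1,\dots,W_R\in M_{2^R}$ be anticommuting Hermitian unitaries. For example, one may take the products of Pauli matrices $W_i=\sigma_z^{\otimes(i-1)}\otimes\sigma_x\otimes I^{\otimes(R-i)}$. Set
\begin{equation}\label{cliffordT}
T_i=\bigoplus_{z\in\U^R}z_iW_i .
\end{equation}
These are orthogonal unitaries with entries in $\U\cup\{0\}$.

\begin{lemma}\label{clifford}
For every $c\in\C^R$, the unitaries \eqref{cliffordT} satisfy
\[
\tau\Bigl(\bigl|\textstyle\sum_ic_iT_i\bigr|\Bigr)\le\dfrac1{\sqrt2}\Bigl(\|c\|_2+\dfrac12\|c\|_\infty\Bigr).
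\]
\end{lemma}

\begin{proof}
Fix $z$, and put $Y=\sum_iz_ic_iW_i$ and $q=\sum_iz_i^2c_i^2$. Anticommutation gives $Y^2=qI$ and $Y^*Y+YY^*=2\|c\|_2^2I$. So $Y^*Y$ and $YY^*$ commute, and their product is $|q|^2I$. Hence
\[
(|Y|+|Y^*|)^2=2\bigl(\|c\|_2^2+|q|\bigr)I .
\]
As $\tau(|Y|)=\tau(|Y^*|)$, we obtain $\tau(|Y|)^2=(\|c\|_2^2+|q|)/2$. The $z_i^2$ are independent uniform signs, so $\E_z|q|\le(\sum_i|c_i|^4)^{1/2}\le\|c\|_2\|c\|_\infty$. Therefore
\[
\bigl(\E_z\tau(|Y|)\bigr)^2\le\tfrac12\bigl(\|c\|_2^2+\|c\|_2\|c\|_\infty\bigr)\le\tfrac12\bigl(\|c\|_2+\tfrac12\|c\|_\infty\bigr)^2 .\qedhere
\]
\end{proof}

The last ingredient gives the matching upper bound. It is the dual form of the inequality of Haagerup and Musat \cite{HM}, and we reproduce their truncation argument over the finite group $\U^n$.

\begin{lemma}\label{hm}
Let $K_1,\dots,K_n\in M_d$ satisfy $\sum_iK_i^*K_i\le I$ and $\sum_iK_iK_i^*\le I$. Then there is $F:\U^n\to M_d$ with $\|F(z)\|\le\sqrt2$ for all $z$ and $\E_z\,\overline{z_i}F(z)=K_i$ for all $i$.
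\end{lemma}

\begin{proof}
Put $S(z)=\sum_iz_iK_i$. Expanding the product gives
\[
\E_z(S^*S)^2=\Bigl(\sum_iK_i^*K_i\Bigr)^2+\sum_{i\ne j}K_i^*K_jK_j^*K_i\le2I,
\]
and likewise $\E_z(SS^*)^2\le2I$. Write $S=F_0+H$, where $F_0$ is obtained by truncating the singular values of $S$ at $s=1/\sqrt2$. Since $\max(x-s,0)\le x^2/(4s)$, we have $H^*H\le(S^*S)^2/8$ and $HH^*\le(SS^*)^2/8$.

By Bessel's inequality, the coefficients $K_i'=\E_z\,\overline{z_i}H$ satisfy $\sum_i(K_i')^*K_i'\le I/4$ and $\sum_iK_i'(K_i')^*\le I/4$. We may therefore repeat the construction with the matrices $2K_i'$ to obtain $F_1$, and so on. The function $F=\sum_{j\ge0}2^{-j}F_j$ has the required coefficients, and its norm is at most $2s=\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $t$ and $h$ from Lemma~\ref{flat} with $\theta=\eps/2$, and form $\Phi_G$ with the unitaries \eqref{cliffordT}. The numbers $t$, $h$, $R$ and $D$ depend only on $\eps$. Hence $d$ is polynomial in the size of $G$, and \eqref{channel} gives $J(\Phi_G)$ exactly in polynomial time.

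If $G$ is $3$-colourable, then $\Phi_G$ is mixed unitary by Lemma~\ref{complete}. If $G$ is far from colourable, Lemmas~\ref{clifford} and~\ref{flat} show that every $a\in\mathcal H$ satisfies
\[
\tau(|T(a)|)\le\frac{\E_v\|a_v\|_2+\frac12\E_v\|a_v\|_\infty}{\sqrt2}
\le\frac{1+\theta/2}{\sqrt2}\;\tau\bigl(T(a)^*T(a)\bigr)^{1/2}.
\]
By Lemma~\ref{distance} with $k=1$, every $\Psi\in\MU(d)$ then satisfies
\begin{equation}\label{gap}
\|\Phi_G-\Psi\|_\diamond\ge d^{-1}\|J(\Phi_G)-J(\Psi)\|_1\ge1-\theta-\theta^2/4\ge1-\eps .
\end{equation}
The hardness statement follows from Theorem~\ref{pcp}.

For the upper bound, let $\Phi$ be any unital channel, and apply Lemma~\ref{hm} to its Kraus operators. By the singular value decomposition, each contraction $F(z)/\sqrt2$ is the midpoint of two unitaries $U_+(z)$ and $U_-(z)$. Let $\Psi$ be the uniform mixture of the conjugations by all of these unitaries. Since $\frac12(ff^*+gg^*)\ge\frac14(f+g)(f+g)^*$ for vectors $f$ and $g$, we have
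\[
J(\Psi)\ge\tfrac12\,\E_z\,\vect(F)\vect(F)^*\ge\tfrac12J(\Phi),
\]
where the second step is Bessel's inequality. Thus $\Phi'=2\Psi-\Phi$ is a channel, and $\|\Phi-\Psi\|_\diamond=\frac12\|\Phi-\Phi'\|_\diamond\le1$.
\end{proof}

A little depolarizing noise moves the mixed unitary instances into the interior, and this recovers the two-sided promise of Lee and Watrous.

\begin{corollary}
The problem in Theorem~\ref{lw} is NP-hard under polynomial time mapping reductions.
\end{corollary}

\begin{proof}
Take $\eps=1/8$, and output $\Phi=(1-\eps)\Phi_G+\eps\delta_d$ together with $m=16d^3$.

Suppose $G$ is $3$-colourable. Let $\Psi$ be unital, trace preserving and Hermitian preserving, with $\|J(\Psi)-J(\Phi)\|_2\le2/m$. Then $\Psi=(1-\eps)\Phi_G+\eps\Psi'$, where $\|J(\Psi')-I/d\|\le d^{-3}$. Hence $\delta_d+(d^2-1)(\Psi'-\delta_d)$ is a unital channel. By Theorem~\ref{watrous}, $\Psi'$ is mixed unitary, and so is $\Psi$.

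If $G$ is far from colourable, then \eqref{choi} and \eqref{gap} give
\[
\|J(\Phi)-J(\Psi)\|_2\ge d^{-1}\|J(\Phi)-J(\Psi)\|_1\ge1-3\eps>1/m
\]
for every $\Psi\in\MU(d)$.
\end{proof}

\begin{remark}
The constant output $1/2$ estimates $d_\diamond(\Phi,\MU(d))$ to within $1/2$ for every unital channel. By Theorem~\ref{main}, no polynomial time algorithm guarantees a smaller constant error unless $\mathrm P=\mathrm{NP}$.
\end{remark}

\section{Application: Noise Thresholds and Simulation with a Small Ancilla}

There are also multiplicative ways to measure how far a channel is from being mixed unitary. Here we show that three of them cannot be approximated within any constant factor.

A \emph{correlation matrix} is a positive semidefinite matrix $C$ with unit diagonal. It defines the \emph{Schur product channel} $X\mapsto C\circ X$, where $\circ$ is the entrywise product. These are exactly the channels with diagonal Kraus operators. The choice $C=I$ gives the conditional expectation $\Delta$ onto the diagonal matrices.

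\begin{definition}
Let $\Phi$ be a unital channel on $M_d$.
\begin{enumerate}
\item $p_k(\Phi)$ is the largest $p\in[0,1]$ with $p\Phi+(1-p)\delta_d\in\MK_k(d)$.
\item If $\Phi$ is a Schur product channel, $p_k^\Delta(\Phi)$ is the largest $p\in[0,1]$ with $p\Phi+(1-p)\Delta\in\MK_k(d)$.
\item $q_k(\Phi)$ is the largest $p\in[0,1]$ such that $p\Phi$ is a convex combination of trace non-increasing completely positive maps with at most $k$ Kraus operators.
\end{enumerate}
\end{definition}

All three numbers equal $1$ for a mixed unitary channel, and all three are always positive. Indeed, $p_k\ge1/(d^2-1)$ by Theorem~\ref{watrous}, and $p_k^\Delta\ge1/d$ by a result of Kribs, Levick, Pereira and Rahaman \cite{KLPR}. The number $q_k$ is the best success probability of the postselected simulation protocol of Kotowski and Kotowski \cite{KK}, taken over all Kraus representations and all partitions into groups of size at most $k$. They prove that $q_k$ is at least of order $\min\{1,k/\log d\}$, and they pose the problem of optimizing it for a given channel.

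We use the construction of Section~3 with $h=1$ and the diagonal unitaries
\begin{equation}\label{diagT}
T_i=\mathrm{diag}(z_i)_{z\in\U^R}.
\end{equation}
Put $d_0=4^R|V|$. We identify diagonal matrices with vectors, so that $T$ becomes an injective linear map into $\C^{d_0}$. Then \eqref{channel} is the Schur product channel of the correlation matrix $C_0=TMT^*$. To make the noise negligible, we repeat each coordinate $d_0$ times. That is, we set
\[
C=C_0\otimes\mathbf 1\mathbf 1^*\in M_d,\qquad d=d_0^2,
\]
where $\mathbf 1\in\C^{d_0}$ is the all-ones vector.

\begin{lemma}\label{bounded}
Let $f\in\C^d$ be a random vector with $\|f\|_\infty\le1$ and $\E ff^*=\rho C+\lambda I$, where $\rho\ge0$ and $0\le\lambda\le1$. Then $\rho\le8\,\val$, where $\val$ is the value of the game.
\end{lemma}

\begin{proof}
Averaging $f$ over the $d_0$ copies of each coordinate gives a random vector $g\in\C^{d_0}$ with
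\[
\|g\|_\infty\le1,\qquad \E gg^*=\rho C_0+(\lambda/d_0)I .
\]
Write $g=T(a)+g'$, with $a\in\mathcal H$ and $g'\perp T(\mathcal H)$. The range of $C_0$ lies in $T(\mathcal H)$. Compressing $\E gg^*$ to the orthogonal complement therefore gives $\E\|g'\|_2^2\le1$. Compressing it to $T(\mathcal H)$ gives $T(\E aa^*)T^*\ge\rho\,TMT^*$, and since $T$ is injective,
\begin{equation}\label{covariance}
\E aa^*\ge\rho M .
\end{equation}

For any $c\in\C^R$ we can choose $z\in\U^R$ with $\mathrm{Re}(z_ic_i)\ge|c_i|/\sqrt2$ for every $i$. Hence
\[
N:=\max_v\|a_v\|_1\le\sqrt2\,\|T(a)\|_\infty\le\sqrt2\,(1+\|g'\|_2),
\qquad\text{and so}\qquad\E N^2\le8 .
\]

Fix an outcome with $a\ne0$, and note that $\|b_w\|_1\le N$. The first player can answer $i$ with probability at least $|a_v(i)|/N$, and the second can independently answer $j$ with probability at least $|b_w(j)|/N$. Thus
\[
N^2\,\val\ge\E_{v,w}\sum_j|b_w(j)|\sum_{\pi_{vw}(i)=j}|a_v(i)|\ge\E_{v,w}\|\pi_{vw}a_v\|_2^2 .
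\]
This also holds when $a=0$. Now take the expectation over $a$. By \eqref{covariance}, each question pair satisfies
\[
\E\|\pi_{vw}a_v\|_2^2\ge\rho\,\tr(\pi_{vw}M_{vv}\pi_{vw}^*)=\rho,
\]
because $M_{vv}$ is diagonal with trace one and $\pi_{vw}$ sends basis vectors to basis vectors. We conclude that $8\,\val\ge\rho$.
\end{proof}

\begin{theorem}\label{noise}
For every $k\ge1$ and $\eps\in(0,1)$, it is NP-hard to distinguish Schur product channels that are mixed unitary from those for which $p_k$, $p_k^\Delta$ and $q_k$ are all at most $\eps$. In particular, each of these quantities is NP-hard to approximate within any constant factor.

Moreover, there is an absolute constant $c>0$ such that, for each fixed $k$, none of them can be approximated in polynomial time within a factor $(\log_2d)^c$, unless every problem in NP has a quasi-polynomial time algorithm.
\end{theorem}

\begin{proof}
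Let $\Phi$ be the Schur product channel of $C$. It is the tensor product of \eqref{channel} with an identity channel, so it is mixed unitary when $G$ is $3$-colourable.

Suppose $G$ is far from colourable, and let $p$ be any one of the three quantities. Let $\Lambda$ be the corresponding map, namely $p\Phi+(1-p)\delta_d$, $p\Phi+(1-p)\Delta$ or $p\Phi$. Then $\Lambda$ is an average of maps with $k$ Kraus operators $K_1,\dots,K_k$, each a contraction and some possibly zero. Draw one of these maps, choose $j\in\{1,\dots,k\}$ uniformly, and let $f$ be the diagonal of $K_j$. We have $\|f\|_\infty\le1$ and
\[
k\,\E f_x\overline{f_y}=\Lambda(E_{xy})_{xy}.
\]
The matrix on the right is $pC+\lambda'I$, where $\lambda'$ is $(1-p)/d$, $1-p$ or $0$ in the three cases. Lemmas~\ref{bounded} and~\ref{value} give
\begin{equation}\label{pbound}
p\le8k\,2^{-c_0t}.
\end{equation}
Choosing $t$ to be a large enough constant proves the first statement.

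For the second, take $t=\lceil\log_2\log_2|\mathcal C|\rceil$. Then
\[
\log_2d=4\cdot81^t+2t\log_2|\mathcal C|\le6\cdot2^{7t},
\]
so the reduction runs in quasi-polynomial time. With $c=c_0/8$, the right side of \eqref{pbound} is less than $(\log_2d)^{-c}$ for all sufficiently large graphs.
\end{proof}

\begin{remark}
The lower bound of \cite{KK} gives a trivial $O(\log d)$-factor approximation of $q_k$. Under the stated assumption, the best polynomial time factor therefore lies between two powers of $\log d$. We do not determine the exponent.
\end{remark}

\section{The Case of Schur Product Channels: Sharp Thresholds for Every Kraus Rank}

We now return to the diamond distance, with the input restricted to Schur product channels. The anticommuting unitaries of Section~3 are no longer available, and the threshold drops. On the other hand, it can be computed for every $k$.

Let $g$ be a standard complex Gaussian vector in $\C^k$, normalized by $\E gg^*=I$, and put
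\[
\gamma_k=\frac{(\E\|g\|_2)^2}{k}=\frac{\Gamma(k+\frac12)^2}{k\,\Gamma(k)^2}.
\]
Thus $\gamma_1=\pi/4$, and $1-\gamma_k\sim1/(4k)$ as $k\to\infty$.

\begin{theorem}\label{schur}
For every $k\ge1$ and $0<\eps<2(1-\gamma_k)$, it is NP-hard to distinguish the following two cases for a Schur product channel $\Phi$ on $M_d$:
\[
\Phi\in\MU(d),\qquad\text{or}\qquad d_\diamond(\Phi,\MK_k(d))\ge2(1-\gamma_k)-\eps .
\]
Every Schur product channel satisfies $d_\diamond(\Phi,\MK_k(d))\le2(1-\gamma_k)$. In particular, the threshold for detecting mixed unitary Schur product channels is $2-\pi/2$.
\end{theorem}

As in the commutative case of \cite{BRS}, the central limit theorem takes the place of Lemma~\ref{clifford}.

\begin{lemma}\label{clt}
For every $k\ge1$ and $\theta>0$ there is $A\ge1$ such that, for all $R$ and all $c_1,\dots,c_R\in\C^k$,
\[
\E_z\Bigl\|\sum_iz_ic_i\Bigr\|_2\le(\sqrt{\gamma_k}+\theta)\Bigl(\sum_i\|c_i\|_2^2\Bigr)^{1/2}+A\max_i\|c_i\|_2 .
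\]
\end{lemma}

\begin{proof}
If not, there is a sequence of counterexamples with $A\to\infty$, normalized by $\sum_i\|c_i\|_2^2=1$. The left side is at most $1$, so $\max_i\|c_i\|_2\to0$. Pass to a subsequence along which $\sum_ic_ic_i^*$ converges to a positive semidefinite matrix $\Sigma$ of trace one.

Since $\E z_i=\E z_i^2=0$, the Lindeberg central limit theorem shows that $\sum_iz_ic_i$ converges in distribution to $\Sigma^{1/2}g$. The second moments are bounded, so the left side converges to
\[
\E\|\Sigma^{1/2}g\|_2=\E\Bigl(\sum_j\lambda_j|g_j|^2\Bigr)^{1/2},
\]
where the $\lambda_j$ are the eigenvalues of $\Sigma$. This is a symmetric concave function of $(\lambda_j)$. It is therefore largest when every $\lambda_j=1/k$, where it equals $\sqrt{\gamma_k}$. But the left side exceeds $\sqrt{\gamma_k}+\theta$ along the whole sequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{schur}]
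Choose $\theta\in(0,1)$ with $(\sqrt{\gamma_k}+2\theta)^2\le\gamma_k+\eps/2$, and take $A$ from Lemma~\ref{clt}. Choose $t$ and $h$ from Lemma~\ref{flat} with parameter $\theta/(A\sqrt k)$, and form $\Phi_G$ with the diagonal unitaries \eqref{diagT}. This is a Schur product channel, computable in polynomial time, and it is mixed unitary if $G$ is $3$-colourable.

Suppose $G$ is far from colourable. Let $X_j=T(a^j)$ with $a^1,\dots,a^k\in\mathcal H$, normalized by $\sum_j\tau(X_j^*X_j)=1$. Put $c_{v,i}=(a_v^j(i))_{j=1}^k\in\C^k$, so that $\E_v\sum_i\|c_{v,i}\|_2^2=1$. Lemmas~\ref{clt} and~\ref{flat}, together with the Cauchy--Schwarz inequality, give
\[
\tau\Bigl(\bigl(\textstyle\sum_jX_j^*X_j\bigr)^{1/2}\Bigr)
=\E_v\E_z\bigl\|\textstyle\sum_iz_ic_{v,i}\bigr\|_2
\le\sqrt{\gamma_k}+\theta+A\textstyle\sum_j\E_v\|a_v^j\|_\infty
\le\sqrt{\gamma_k}+2\theta .
\]
Lemma~\ref{distance} now gives $d_\diamond(\Phi_G,\MK_k(d))\ge2(1-\gamma_k)-\eps$.

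For the upper bound we use the complex form of the Gaussian rounding of Bri\"et, de Oliveira Filho and Vallentin \cite{BOV}. Let $C$ be any $d\times d$ correlation matrix. Take $k$ independent circular complex Gaussian vectors in $\C^d$ with covariance $C$, and let $g_x\in\C^k$ collect their $x$th coordinates. Put $u_x=g_x/\|g_x\|_2$ and $C'_{xy}=\E\,u_y^*u_x$. For each outcome, $(u_y^*u_x)_{x,y}$ is a correlation matrix of rank at most $k$. Since $\MK_k(d)$ is compact and convex, it contains the Schur product channel of $C'$.

Let $s=\E\|g\|_2/k$, so that $ks^2=\gamma_k$. The vector $g_y-C_{yx}g_x$ is centred and independent of $g_x$. Hence $\E\,g_y^*u_x=ksC_{xy}$, and by symmetry $\E\,u_y^*g_x=ksC_{xy}$. Also $\E\,g_y^*g_x=kC_{xy}$. It follows that
\[
\E\,(u_y-sg_y)^*(u_x-sg_x)=C'_{xy}-\gamma_kC_{xy}.
\]
The left side defines a positive semidefinite matrix, so $C'=\gamma_kC+(1-\gamma_k)C''$ for a correlation matrix $C''$. By \eqref{choi}, the channels of $C$ and $C'$ are at diamond distance at most $2(1-\gamma_k)$.
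\end{proof}

\begin{remark}
Theorem~\ref{schur} shows that, for each fixed $k$, every family of sets between $\MU(d)$ and $\MK_k(d)$ is NP-hard to recognize with a constant gap. For arbitrary unital inputs, Theorem~\ref{main} gives the optimal gap when $k=1$. We do not know the optimal gap for arbitrary unital inputs when $k\ge2$.
\end{remark}

\end{document}
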